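\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{application}[theorem]{Application}
\numberwithin{equation}{section}
\newcommand{\ee}{{\rm e}}
\newcommand{\Rv}{\mathcal R_{\rm Vir}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Virial expansion of repulsive gases]{A nearly optimal radius of convergence for the virial expansion of repulsive classical gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{virial expansion, repulsive gases, zero-free regions}

\begin{abstract}
We prove that the virial expansion of a translation-invariant gas with a non-negative pair potential converges for $|\rho|<4/(7C(\beta))$, where $C(\beta)$ is the integral of the absolute value of the Mayer function. The constant $4/7=0.571\ldots$ replaces Groeneveld's $0.232$, and for every potential it exceeds what the criterion of Fern\'andez and Nguyen can give. The theorem holds for gases on locally compact abelian groups. In this class we show that the constant cannot be raised above $0.6255$, so that it is within $10\%$ of optimal and the natural bound $1/C(\beta)$ is false. The proof applies Lagrange inversion on a contour that lies almost entirely outside the classical disc of convergence of the cluster expansion.
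\end{abstract}
\maketitle

\section{Introduction}
The \emph{virial expansion} writes the pressure of a gas as a power series in the density. For repulsive pair potentials its radius of convergence $\Rv$ is at least a universal multiple of $1/C(\beta)$, where $C(\beta)$ is twice the second virial coefficient. This paper is about the size of that multiple.

Lebowitz and Penrose \cite{LP} obtained $0.1448$. The inversion theorem of Jansen, Kuna and Tsagkarogiannis \cite{JKT} gives $1/(2\ee)=0.1839$, and recent work in the canonical ensemble gives $0.1794$ \cite{Sc}. The best established constant is $0.232$, announced by Groeneveld \cite{Gr} in 1967 and proved by Ramawadh and Tate \cite{RT}. Fern\'andez and Nguyen \cite{FN} refined it to a criterion depending on the potential, which yields $0.333$ for hard rods and $0.300$ for hard discs. A preprint of Alves \cite{Al} announces the constant $1/2$, arguing from the density at positive fugacities; we make no use of it.

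The bounds of \cite{LP,RT,FN} evaluate the Lagrange inversion formula on a circle on which the \emph{cluster expansion}, in powers of the fugacity, converges. That circle is limited by a singularity on the negative axis, where the density is large in modulus. The estimate is then lost on the positive axis, where the density is small but there is no singularity nearby. Michelen and Perkins \cite{MP} went beyond the circle along the positive axis and proved that the pressure is analytic for real densities below $\ee/[(1+\ee)C(\beta)]$; see \cite{GJ} for later progress. Results near the real axis do not, however, give convergence of the virial series, which can be limited by complex singularities.

We integrate instead over a contour that is not a circle. Two ingredients are needed. The first is a zero-free region for the partition function (Theorem \ref{th:trap}). It combines the recursion of Michelen and Perkins, in a form with a coupling parameter as in Meeron \cite{Me}, with the invariant convex sets used for the independence polynomial in \cite{BCSV,BBP}. The second is a representation of $1/\rho-1/z$ as an average of integrals $\int_0^1\ee^{\Omega(t)}dt$, where the velocity of the path $\Omega$ is confined to such a convex set (Proposition \ref{pr:rep}). It turns the virial problem into a problem about curves in the plane.

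The outcome is the bound $\Rv\ge 4/(7C(\beta))$ (Theorem \ref{th:main}). It is natural to hope for $1/C(\beta)$, which is the exact radius for a lattice gas with on-site exclusion only. We show that this fails for gases with an internal two-valued label: one of them has $\Rv<0.6255/C(\beta)$ (Theorem \ref{th:upper}). We do not close the remaining gap.

\section{Assumptions and definitions}
Particles live on a second countable, locally compact abelian group $S$ with Haar measure $dx$. The main example is $\mathbb R^d$. Others are lattices, tori, and $\mathbb R^d\times\mathbb Z_2$, which describes a symmetric binary mixture. We assume that the interaction is:
\begin{itemize}
\item \emph{Two-body and translation invariant:} it is given by $\phi(x_i-x_j)$, with $\phi$ even and measurable.
\item \emph{Repulsive:} $\phi$ takes values in $[0,\infty]$.
\item \emph{Tempered:} the function $f=1-\ee^{-\beta\phi}$ satisfies $0<C(\beta):=\int_S f\,dx<\infty$.
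\end{itemize}
We put $f_x=f(\cdot-x)$. A \emph{profile} is an integrable function $u:S\to[0,1]$, and its partition function is
\begin{equation}
\Xi_z(u)=\sum_{n\ge0}\frac{z^n}{n!}\int_{S^n}\prod_i u(x_i)\prod_{i<j}\bigl[1-f(x_i-x_j)\bigr]\,dx_1\cdots dx_n .
\end{equation}
The gas in a compact region $\Lambda$ corresponds to $u=1_\Lambda$.

Let $\omega_n^T(x_1,\ldots,x_n)$ be the sum, over connected graphs on $\{1,\ldots,n\}$, of the product of $-f(x_i-x_j)$ over the edges. Let $b_n=\int\omega^T_n(0,x_2,\ldots,x_n)\,dx_2\cdots dx_n$. The cluster expansions of the pressure and the density are
\[
\beta p(z)=\sum_{n\ge1}\frac{b_n}{n!}z^n,\qquad \rho(z)=z\,\beta p'(z).
\]
Eliminating $z$ gives the virial expansion $\beta p=\sum_{n\ge1}\beta_n\rho^n/n!$, whose radius of convergence is $\Rv$.

We use two classical facts \cite{Pe}, \cite[Chapter 4]{Ru}. The integral defining $b_n$ converges absolutely and is bounded by $n^{n-2}C(\beta)^{n-1}$. Moreover, for $|z|<1/(\ee\, C(\beta))$ and each $x\in S$,
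\begin{equation}\label{eq:g}
\frac{\Xi_z(1_\Lambda(1-f_x))}{\Xi_z(1_\Lambda)}=\sum_{n\ge0}\frac{z^n}{n!}\int_{\Lambda^n}\omega^T_{n+1}(x,x_1,\ldots,x_n)\,dx_1\cdots dx_n\;\longrightarrow\;\frac{\rho(z)}z
\end{equation}
as $\Lambda$ increases to $S$ along a sequence of compact sets.

The convenient variable is $\zeta=-C(\beta)z$. Rescaling $dx$, we assume in all proofs that $C(\beta)=1$.

\section{Results on cluster expansions}
\begin{definition}
A \emph{trap} for $\zeta\in\mathbb C$ is a closed convex set $K\subset\mathbb C$ that contains $0$, has real part bounded above, and satisfies $\zeta\ee^K\subset K$. We denote by $K'$ the closed convex hull of $\{0\}\cup\zeta\ee^K$.
\end{definition}
The set $K'$ is compact, is contained in $K$, and is itself a trap. A trap for $\zeta$ is also a trap for $s\zeta$ when $0\le s\le1$.

\begin{theorem}\label{th:trap}
Let $K$ be a trap for $\zeta=-C(\beta)z$, and let $R=\max_{K'}|\omega|$. Then, for every profile $u$:
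\begin{itemize}
\item[(i)] $\Xi_z(u)\ne0$, and $|\log\Xi_z(u)|\le R\,C(\beta)^{-1}\int u$.
\item[(ii)] For each $x\in S$ there is a $C^1$ path $\Omega$ with $\Omega(0)=0$ and $\Omega'(t)\in K'$ such that
\[
\Xi_z\bigl(u(1-tf_x)\bigr)=\Xi_z(u)\,\ee^{\Omega(t)},\qquad 0\le t\le1 .
\]
\end{itemize}
\end{theorem}

We apply this on a fixed contour. Write $\zeta=r\ee^{i\delta}$, and consider the following consecutive arcs in the upper half-plane:
\begin{itemize}
\item[$\Gamma_1$:] the curve $r=0.86\exp(-0.86\cos2\delta)$, $0\le\delta\le\pi/9$;
\item[$\Gamma_2$:] the segment of the ray $\delta=\pi/9$ from there to the line $\re\zeta=1/2$;
\item[$\Gamma_3$:] the segment of that line from there up to the circle $r=\sqrt2$;
\item[$\Gamma_4$:] the arc of that circle from there to $-\sqrt2$.
\end{itemize}
With their complex conjugates they form a Jordan curve $\Gamma$ around $0$. Let $D$ be its interior.

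\begin{corollary}\label{co:D}
If $-C(\beta)z\in\overline D$, then $\Xi_z(u)\ne0$ for all profiles $u$. The functions $\beta p(z)$ and $\rho(z)/z$ continue analytically to the domain $-C(\beta)z\in D$. There $\rho(z)/z$ has no zeros, and the limit in \eqref{eq:g} holds. For $S=\mathbb R^d$, the continuation of $\beta p$ is the limit of $|\Lambda|^{-1}\log\Xi_z(1_\Lambda)$ along cubes.
\end{corollary}

\section{Results on virial expansions}
\subsection{General convergence result}
\begin{theorem}\label{th:main}
For every repulsive tempered potential and every $n\ge1$,
\begin{equation}\label{eq:main}
\frac{|\beta_{n+1}|}{(n+1)!}\;\le\;\frac{3}{2(n+1)}\Bigl(\frac{7\,C(\beta)}4\Bigr)^n .
\end{equation}
In particular,
\[
\Rv\;\ge\;\frac{4}{7\,C(\beta)} .
\]
On the disc $|\rho|<4/(7C(\beta))$ the density has an analytic inverse $z(\rho)$, with $z(0)=0$ and $-C(\beta)z(\rho)\in D$, and the virial series sums to $\beta p(z(\rho))$.
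\end{theorem}

\begin{remark}
The bound of \cite[Theorem 4.1]{FN} is $R^*=\sup_r r\mathcal B(r)/(2\mathcal B(r)-1)$, where $\mathcal B$ is a sum over rooted trees with non-negative weights and $r$ ranges over its domain of convergence. The trees that are paths starting at the root contribute $\sum_n(C(\beta)r)^n$. Hence $C(\beta)r\le1$, $1/\mathcal B(r)\le1-C(\beta)r$, and
\[
R^*\;\le\;\sup_{r\le1/C(\beta)}\frac r{1+C(\beta)r}\;=\;\frac1{2C(\beta)} .
\]
Theorem \ref{th:main} is therefore strictly stronger for \emph{every} potential.
\end{remark}

\subsection{Upper bound on the universal constant}
Let $\theta_*=1.1326\ldots$ be the solution in $(0,\pi)$ of $(\theta/\sin\theta)\,\ee^{-\theta\cot\theta}=2/\ee$, and put
\[
\kappa=\frac{\theta_*}{2\sin\theta_*}=0.6254\ldots
\]
In terms of Lambert's function, $\kappa=|W(-2/\ee)|/2$.

\begin{theorem}\label{th:upper}
Let $S=\mathbb Z_2$ with counting measure, $\phi(0)=0$ and $\phi(1)=\infty$. Then $C(\beta)=1$ and $\Rv\le\kappa$. Consequently the infimum $c_*$ of $C(\beta)\Rv$ over all the gases of Section 2 satisfies
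\[
0.5714\;<\;\tfrac47\;\le\;c_*\;\le\;\kappa\;<\;0.6255 .
\]
\end{theorem}

\begin{remark}
We conjecture that $c_*=\kappa$, but we have not been able to prove it. The number $1/\kappa$ also appears in numerical work on the largest chromatic roots of complete bipartite graphs; see \cite{So}. Our examples have two species. For a single species in $\mathbb R^d$ the best constant may be larger than $\kappa$.
\end{remark}

\subsection{Applications}
\begin{application}[{\bf Hard spheres}]
Here $C(\beta)$ is $2^d$ times the volume of a particle. The virial series thus converges for packing fractions below $\frac47\,2^{-d}$. For hard discs this is $0.1428$, against $0.0751$ in \cite{FN}. For $d=3$ it is $1/14$.
\end{application}

\begin{application}[{\bf Power-law potentials}]
For $\beta\phi(x)=|x|^{-6}$ in $\mathbb R^3$, the bound $0.2612/C(\beta)$ of \cite{FN} becomes $0.5714/C(\beta)$. No cluster integrals have to be computed.
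\end{application}

\begin{application}[{\bf Widom--Rowlinson mixture on the line}]
The bound $1/C(\beta)$ also fails in the continuum. On $\mathbb R\times\mathbb Z_2$, forbid unlike particles at distance less than $1/2$ \cite{WR}, so that $C(\beta)=1$. Only consecutive particles need to be constrained, and the standard solution of nearest-neighbour gases gives
\[
z=\frac{2P}{1+\ee^{-P}},\qquad \frac1\rho=\frac1P+\frac1{1+\ee^P},
\]
where $P=\beta p$ is taken per unit Haar measure. For $P=iv$ we get $1/\rho=\frac12-i\bigl(\frac1v+\frac12\tan\frac v2\bigr)$. So $|\rho|$ increases until $v=2\cos(v/2)$, where $d\rho/dv=0$ and $|\rho|=0.8079\ldots$\,. If $P(\rho)$ were analytic on a larger disc, the identity $P(\rho(iv))=iv$ would persist up to this critical point, which is impossible. Hence $4/7\le\Rv<0.808$.
\end{application}

\section{Proof of the cluster expansion results}
\subsection{Proof of Theorem \ref{th:trap}}
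Write $\Xi=\Xi_{-\zeta}$. For measurable $\chi:S\to[0,1]$, termwise differentiation gives
\begin{equation}\label{eq:diff}
\frac d{dt}\,\Xi\bigl(u(1-t\chi)\bigr)=\zeta\int\chi(y)u(y)\,\Xi\bigl(u(1-t\chi)(1-f_y)\bigr)\,dy .
\end{equation}
Call $m\ge0$ \emph{good} if $|\Xi|$ is bounded away from zero on the profiles with $\int u\le m$. Fix a good $m$. On these profiles the ratio $\omega(u;y)=\zeta\,\Xi(u(1-f_y))/\Xi(u)$ is bounded, and
\begin{equation}\label{eq:log}
\frac d{dt}\log\Xi\bigl(u(1-t\chi)\bigr)=\int\chi(y)u(y)\,\omega\bigl(u(1-t\chi);y\bigr)\,dy .
\end{equation}
Taking $\chi=f_x$ we obtain the recursion
\begin{equation}\label{eq:rec}
\omega(u;x)=\zeta\exp\int_0^1\!dt\int f_x(y)u(y)\,\omega\bigl(u(1-tf_x);y\bigr)\,dy .
\end{equation}

For $s\le m$, let $d(s)$ be the supremum of ${\rm dist}(\omega(u;y),K')$ over all $y$ and all $u$ with $\int u\le s$. Take such a $u$ and put $\ell=\int f_xu\le\min(1,s)$. The profile $u(1-tf_x)$ has integral at most $s-t\ell$. Since $K'$ is convex and contains $0$, the exponent in \eqref{eq:rec} lies within distance
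\[
\int_0^1\ell\,d(s-t\ell)\,dt\;\le\;\int_0^sd(s')\,ds'
\]
of $K'$. The map $\omega\mapsto\zeta\ee^\omega$ preserves $K'$ and is Lipschitz on bounded sets. Hence $d(s)\le L\int_0^sd$ for some constant $L$, and $d\equiv0$ by Gronwall's lemma. Now \eqref{eq:log} gives (i) and (ii) for $\int u\le m$, on taking $\chi=1$ and $\chi=f_x$ respectively.

It remains to see that every $m$ is good. Clearly $0$ is. Let $m$ be good and $m<\int u\le m+\eps$. Choose $s<1$ with $\int su=m$. By (i) and \eqref{eq:diff},
\[
|\Xi(u)|\;\ge\;|\Xi(su)|-\eps|\zeta|\ee^{|\zeta|(m+\eps)}\;\ge\;\ee^{-Rm}-\eps|\zeta|\ee^{|\zeta|(m+\eps)} .
\]
Thus $m+\eps$ is good for some $\eps>0$ that is uniform for bounded $m$. \qed

\subsection{Proof of Corollary \ref{co:D}}
Proposition \ref{pr:key} below, whose proof is independent of the gas, provides a trap with $R\le3$ for each point of $\Gamma$. Every point of $\overline D$ is $s\zeta$ with $\zeta\in\Gamma$ and $0\le s\le1$, so Theorem \ref{th:trap} applies on $\overline D$ with $R\le3$. The ratios in \eqref{eq:g} therefore have modulus in $[\ee^{-3},\ee^3]$, and $|\Lambda|^{-1}|\log\Xi_z(1_\Lambda)|\le3$. The ratios converge near $z=0$, as do the finite-volume pressures along cubes in $\mathbb R^d$. Vitali's theorem extends the convergence to $D$. Finally, $\beta p$ is a primitive of $\rho(z)/z$ on a simply connected domain. \qed

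\section{Expression of the virial coefficients}
For $\zeta\in\overline D$ define
\begin{equation}\label{eq:A}
A_\Lambda(\zeta)=\int f(y)\,a_\Lambda(y)\,dy,\qquad a_\Lambda(y)=\int_0^1\frac{\Xi\bigl(1_\Lambda(1-f_y)(1-tf)\bigr)}{\Xi\bigl(1_\Lambda(1-f_y)\bigr)}\,dt .
\end{equation}
By Theorem \ref{th:trap}(ii), $a_\Lambda(y)=\int_0^1\ee^{\Omega(t)}dt$ for a path with $\Omega(0)=0$ and $\Omega'\in K'$, whichever trap $K$ is used. In particular $|a_\Lambda|\le\ee^3$, and $A_\Lambda$ is analytic in $D$ and continuous on $\overline D$.

\begin{proposition}\label{pr:rep}
As $\Lambda\uparrow S$, the functions $A_\Lambda$ converge locally uniformly in $D$ to a function $A$ with $z/\rho(z)=1-\zeta A(\zeta)$. Moreover, for $n\ge1$,
\begin{equation}\label{eq:lag}
\frac{\beta_{n+1}}{(n+1)!}=\frac1{n+1}\,\lim_{\Lambda\uparrow S}\frac1{2\pi i}\oint_\Gamma\Bigl(A_\Lambda(\zeta)-\frac1\zeta\Bigr)^n\frac{d\zeta}\zeta .
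\end{equation}
\end{proposition}
\begin{proof}
Let $g_\Lambda(x)$ be the ratio in \eqref{eq:g}, and let $g=\rho(z)/z$ be its limit. Integrate \eqref{eq:diff} over $0\le t\le 1$ with $u=1_\Lambda$ and $\chi=f$, and divide by $\Xi(1_\Lambda)$. This gives
\[
g_\Lambda(0)=1+\zeta\int_\Lambda f(y)\,g_\Lambda(y)\,a_\Lambda(y)\,dy .
\]
The limit $g$ does not depend on $y$; this is where translation invariance matters. By dominated convergence, $\zeta gA_\Lambda\to g-1$ pointwise in $D$. Since $g\neq0$ and the $A_\Lambda$ are uniformly bounded, the first claim follows.

By the Lagrange inversion formula, $\beta_{n+1}/n!$ is the coefficient of $z^n$ in $\beta p'(z)\,(z/\rho)^{n+1}=(z/\rho)^n$. This is the limit of the coefficient of $\zeta^n$ in $(\zeta A_\Lambda-1)^n$, and Cauchy's formula gives \eqref{eq:lag}.
\end{proof}

\begin{remark}
As a power series, $\zeta A=1-z/\rho$ is the generating function of the unsplittable Penrose trees of \cite{RT,FN}. The advantage of \eqref{eq:A} is that it retains the phase and remains valid beyond the disc of convergence.
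\end{remark}

\section{Proof of the virial expansion results}
\subsection{Reduction to a planar problem}
A \emph{path} is from now on a $C^1$ map $\Omega:[0,1]\to\mathbb C$ with $\Omega(0)=0$. We write
\[
I=\int_0^1\ee^{\Omega(t)}dt,\qquad F=I-\frac1\zeta,\qquad b=1-\frac1\zeta .
\]
Integration by parts gives
\begin{equation}\label{eq:parts}
F-b=I-1=\int_0^1(1-t)\,\Omega'(t)\,\ee^{\Omega(t)}dt .
\end{equation}

\begin{proposition}\label{pr:key}
Each $\zeta\in\Gamma$ has a trap $K$, with $K'\subset\{|\omega|\le3\}$, such that $|F|\le7/4$ for every path with $\Omega'\in K'$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $f(y)\,dy$ is a probability measure, Proposition \ref{pr:key} gives $|A_\Lambda-1/\zeta|\le7/4$ on $\Gamma$. Along each half of $\Gamma$ both $r$ and $\delta$ are monotone, and $0.36\le r\le\sqrt2$. So
\[
\oint_\Gamma\frac{|d\zeta|}{|\zeta|}\;\le\;2\pi+2\log\frac{\sqrt2}{0.36}\;<\;3\pi ,
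\]
and \eqref{eq:main} follows from \eqref{eq:lag}.

For $|\rho|<4/7$, Rouch\'e's theorem shows that $\zeta+\rho(1-\zeta A_\Lambda(\zeta))$ has exactly one zero $\zeta_\Lambda(\rho)$ in $D$. This zero is analytic in $\rho$, with $\zeta_\Lambda(0)=0$ and $\zeta_\Lambda'(0)=-1$. By Montel's theorem a subsequence converges. Its limit is non-constant, hence takes values in $D$, and it solves the same equation with $A$ in place of $A_\Lambda$. The negative of this limit is the required inverse $z(\rho)$, and the virial series is the Taylor series of $\beta p(z(\rho))$.
\end{proof}

\subsection{Estimates for paths}
Put $\sigma(R)=R^2/6+R^4/50$ and $\eta(R)=R/2+R^3/10$.

\begin{lemma}\label{le:path}
Let $\Omega$ be a path with $|\Omega'|\le R$.
\begin{itemize}
\item[(a)] If $\re\Omega'\le X_0$, then $|I-1|\le R\int_0^1(1-t)\ee^{X_0t}dt$.
\item[(b)] If $|\Omega'|+c\,(\re\Omega')_+\le2c$ with $c>0$, then $|I-1|\le c$.
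\item[(c)] If $R\le5/4$, then $|I-1-\sigma(R)|\le\eta(R)$.
\item[(d)] If $0\le\arg\Omega'\le\varphi\le\arg b\le\pi$ wherever $\Omega'\neq0$, then
\[
|F|\le\max\Bigl\{|b|,\ \bigl|b+\tfrac R2\ee^{i\varphi}\bigr|+\vartheta\Bigr\},\qquad \vartheta=\frac{\ee^R-1-R-R^2/2}R .
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) This is immediate from \eqref{eq:parts}.

(b) With $X=\re\Omega$, the integrand in \eqref{eq:parts} has modulus at most
\[
c(1-t)\bigl(2-(1-t)X'\bigr)\ee^X=-c\,\frac d{dt}\bigl[(1-t)^2\ee^X\bigr].
\]

(c) The function $J(\tau)=\int_{1-\tau}^1\ee^{\Omega(s)-\Omega(1-\tau)}ds$ satisfies $J(0)=0$, $J(1)=I$ and $J'=1+\Omega'(1-\tau)J$. Put $x=R\tau$, $m=\tau(1+\sigma(x))$ and $q=\tau\eta(x)$. Then $m'=1+Rq$. For $x\le5/4$ we have $(\frac12+\frac{x^2}{10})^2\le\frac25(1+\frac{x^2}6)$, and therefore
\[
Rm+\frac{Rq^2}{2m}\;\le\;x+\frac{x^3}6+\frac{x^5}{50}+\frac{x^3}5\;\le\;x+\frac25x^3\;=\;q' .
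\]
Let $\Delta=J-m$, so that $\Delta'=\Omega'(1-\tau)J-Rq$. Also $|J|\le(|J|^2+m^2)/(2m)=m+\re\Delta+|\Delta|^2/(2m)$. Wherever $|\Delta|>q$ we deduce
\[
(|\Delta|-q)'\;\le\;R|J|-Rq\,\frac{\re\Delta}{|\Delta|}-q'\;\le\;R\,(|\Delta|-q)\Bigl(1+\frac{|\Delta|+q}{2m}\Bigr).
\]
The last factor is bounded, so Gronwall's lemma gives $|\Delta|\le q$. Take $\tau=1$.

(d) Let $\ell(t)=R^{-1}\int_0^t|\Omega'|$ and $j=2\int_0^1\ell=\int_0^12(1-t)\ell'\,dt\in[0,1]$. Then
\[
b+\int_0^1\Omega=(1-j)\,b+\int_0^12(1-t)\,\ell'(t)\Bigl(b+\frac R2\ee^{i\arg\Omega'(t)}\Bigr)dt ,
\]
which has modulus at most $(1-j)|b|+j\,|b+\frac R2\ee^{i\varphi}|$. Next, $|\ee^\Omega-1-\Omega|\le\Phi(\ell)$, where $\Phi(s)=\ee^{Rs}-1-Rs$ and $\int_0^1\Phi=\vartheta$. It thus suffices to show that $\int_0^1\Phi(\ell)\,dt\le j\vartheta$. Equivalently, $\int_0^1N(\ell)\,dt\ge0$ for $N(s)=2\vartheta s-\Phi(s)$.

The function $N$ is concave, with $N(0)=0$ and $\int_0^1N=0$. So for some $s_0$ it is non-negative on $[0,s_0]$, and non-positive and decreasing on $[s_0,1]$. If $\ell(1)\le s_0$ we are done. Otherwise $\ell(t_0)=s_0$ for some $t_0\ge s_0$. Since $0\le\ell'\le1$,
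\[
\int_0^1N(\ell)\,dt\;\ge\;\int_0^{t_0}N(\ell)\,\ell'\,dt+\int_{t_0}^1N(s_0+t-t_0)\,dt\;\ge\;\int_0^1N=0 .\qedhere
\]
\end{proof}

\subsection{Traps in the first quadrant}
Let $\zeta=a+iy=r\ee^{i\delta}$ with $0<\delta\le\pi/2$. Put $\eps=\pi/2-\delta$ and $\lambda=\cot\delta=a/y$. We use the elementary inequality
\begin{equation}\label{eq:trig}
\ee^{x\cot\theta}\cos x\;\le\;\ee^{(\pi/2-\theta)\cot\theta}\sin\theta\qquad(0<\theta\le\pi/2,\ \ x\le3\pi/2).
\end{equation}
Define
\[
V=\{X+iY:\ 0\le Y\le\pi-\delta,\ X\le\lambda Y\},\qquad
V_2=V\cap\Bigl\{X\le\frac r{2\cos\delta}+Y\cot2\delta\Bigr\},
\]
the second set only for $\delta<\pi/4$.

\begin{lemma}\label{le:V}
Let $\omega=X+iY\in V$ and $\zeta\ee^\omega=\tilde X+i\tilde Y$. Then $\zeta\ee^\omega$ satisfies all the inequalities defining $V$ (and $V_2$, if $\delta<\pi/4$), except possibly $\tilde Y\le\pi-\delta$. Moreover,
\begin{align}
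\tilde Y&\le y\,\ee^{2\eps\lambda},\label{eq:Y}\\
\tilde X&\le y\,\ee^{(\pi/2-2\delta)\lambda},\qquad\text{and }\tilde X\le a\ \text{ if }\delta\ge\pi/4,\label{eq:X1}\\
\tilde X&\le r\sin2\delta\,\exp\Bigl(\frac r{2\cos\delta}+\bigl(\tfrac\pi2-3\delta\bigr)\cot2\delta\Bigr)\quad\text{if }\omega\in V_2.\label{eq:X2}
\end{align}
\end{lemma}
\begin{proof}
The point $\zeta\ee^\omega$ has modulus $r\ee^X$ and argument $\delta+Y\in[\delta,\pi]$. Hence $\tilde Y\ge0$ and $\tilde X\le\lambda\tilde Y$. The additional inequality in $V_2$ reads $\ee^X\sin(\delta-Y)\le\sin\delta$. This is trivial for $Y\ge\delta$. For $Y<\delta$ it follows from $X\le\lambda Y$ and the concavity of $\log\sin$.

For \eqref{eq:Y} and the first part of \eqref{eq:X1}, use $X\le\lambda Y$ and \eqref{eq:trig} with $\theta=\delta$. If $\delta\ge\pi/4$, then $\ee^{\lambda Y}\cos(\delta+Y)$ decreases for $0\le Y\le\eps$, which gives $\tilde X\le a$. For \eqref{eq:X2}, use the inequality defining $V_2$ and \eqref{eq:trig} with $\theta=2\delta$.
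\end{proof}

Let $K$ be the part of $V$ or $V_2$ where $X\le X_0$ and $Y\le Y_0$, with $X_0\ge0$ and $0\le Y_0\le\pi-\delta$. By the lemma, $K$ is a trap as soon as $\tilde X\le X_0$ and $\tilde Y\le Y_0$ on $K$. In that case
\[
|\omega|\le R:=r\,\ee^{X_0}\qquad\text{on }K'.
\]
Unless stated otherwise we take $Y_0=\pi-\delta$, for which the condition on $\tilde Y$ holds whenever $R\le3/2$.

\subsection{Proof of Proposition \ref{pr:key}}
By conjugation it suffices to treat $\Gamma_1,\ldots,\Gamma_4$. In all cases below $|\omega|\le\sqrt{2\ee}<3$ on $K'$. The numerical values quoted are values of elementary functions at the stated points.

\medskip\noindent{\bf Step 1: the arc $\Gamma_1$.}
For $\delta=0$ take $K=[0,0.86]$. For $\delta>0$ use $V_2$ with $X_0=0.86\cos2\delta$ and $Y_0=0.78$, so that $R=0.86$. Then $\tilde Y\le0.86\sin(\pi/9+0.78)<0.78$.

The function $X_0+\frac23\delta^2-r/(2\cos\delta)$ decreases along $\Gamma_1$, and at $\delta=\pi/9$ it exceeds $0.503$. Since $\delta\cot2\delta\le\frac12-\frac23\delta^2$, we get $X_0\ge r/(2\cos\delta)+\delta\cot2\delta$. So for $\omega\in K$ with $Y\le\delta$,
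\[
X\le X_0-(\delta-Y)\cot2\delta,\qquad \cos(\delta+Y)\le\ee^{(\delta-Y)\tan2\delta}\cos2\delta .
\]
As $\tan2\delta\le\cot2\delta$, this gives $\tilde X\le R\cos2\delta=X_0$. The same bound is obvious for $Y\ge\delta$. Thus $K$ is a trap.

We apply Lemma \ref{le:path}(d) with $\varphi=\delta+0.78$ and $\vartheta<0.156$; note that $b$ lies in the second quadrant. Let $s=\sin\delta$, so $s^2\le0.117$. We have $1/r\le2.748\,\ee^{-1.72s^2}$ and $1-0.52s^2\le\cos\delta\le\ee^{-s^2/2}$. Using $\ee^{-x}\le1-0.87x$ on $[0,0.26]$, we find
\[
1\le-\re b\le1.748-5.3s^2,\qquad 0\le\im b\le2.748s-4.1s^3 .
\]
Hence $|b|\le1.748$, and
\begin{align*}
\bigl|b+0.43\,\ee^{i\varphi}\bigr|^2&\le(1.443+0.303s-5.14s^2)^2+(0.303+3.054s-4.1s^3)^2\\
&\le2.175+2.726s-5.41s^2\;\le\;2.52 .
\end{align*}
Since $\sqrt{2.52}+0.156<1.744$, we conclude that $|F|<7/4$.

\medskip\noindent{\bf Step 2: the segment $\Gamma_2$.}
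Use $V_2$, with $X_0$ equal to the right-hand side of \eqref{eq:X2}. As $r$ goes from $0.4450\ldots$ to $0.5320\ldots$, the number $R$ increases from $0.875\ldots$ to $1.241\ldots$\,. By Lemma \ref{le:path}(c),
\[
|F|\;\le\;|b+\sigma(R)|+\eta(R)\;=\;\max_\psi\bigl[\re(\ee^{-i\psi}b)+\sigma(R)\cos\psi+\eta(R)\bigr].
\]
This bound is convex as a function of $1/r$. Indeed, $b$ is affine in $1/r$. Next, $R$ is a power series in $r$ with non-negative coefficients, hence convex in $1/r$. Finally $\eta'\ge\sigma'\geq0$ and $\eta''\ge\sigma''\geq0$ on $[0.875,1.25]$. At the two endpoints the bound is less than $1.745$ and $1.61$ respectively.

\medskip
On $\Gamma_3$ we have $a=1/2$, $\lambda=1/(2y)$, $\eps=\arctan\lambda$ and $b=-\ee^{-2i\delta}=\ee^{2i\eps}$. In particular $|b|=1$.

\medskip\noindent{\bf Step 3: $\Gamma_3$ with $y\le0.3$.}
Keep the choices of Step 2. Now
\[
\log X_0=\log\sin\delta+\frac1{4\cos^2\delta}+\bigl(\tfrac\pi2-3\delta\bigr)\cot2\delta ,
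\]
whose second derivative is at least $2/\sin^2\delta-1>0$ in this range. So $\log R=X_0-\log(2\cos\delta)$ is convex in $\delta$. At the endpoints $R<1.242$ and $R<1.18$, whence $R\le5/4$ throughout. We have $\cos2\delta\ge8/17$. Lemma \ref{le:path}(c), with $\sigma=\sigma(5/4)$, gives
\[
|F|\le\bigl(1+\sigma^2-\tfrac{16}{17}\sigma\bigr)^{1/2}+\eta(5/4)<1.72 .
\]

\medskip\noindent{\bf Step 4: $\Gamma_3$ with $0.3\le y\le0.5$.}
Use $V$ with $X_0=y\,\ee^{(\pi/2-2\delta)\lambda}$, as allowed by \eqref{eq:X1}. Both $\log X_0=\lambda(2\arctan\lambda-\pi/2)-\log(2\lambda)$ and $\log r$ are convex in $\lambda$. Hence so is
\[
R\int_0^1(1-t)\ee^{X_0t}dt=\int_0^1(1-t)\,\ee^{\log r+(1+t)X_0}dt .
\]
At the endpoints this is less than $0.731$ and $0.694$. In particular $R<3/2$, so $K$ is a trap, and Lemma \ref{le:path}(a) gives $|F|<1.731$.

\medskip\noindent{\bf Step 5: $\Gamma_3$ with $0.5\le y\le0.76$.}
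From here until $\delta=\pi/2$ we use $V$ with $X_0=a$, as allowed by \eqref{eq:X1}. For $y\le0.76$ we have $R=r\sqrt\ee\le3/2$, so $K$ is a trap. For later use we prove, on the longer range $0.5\le y\le\sqrt3/2$ and for any trap of this form, that
\begin{equation}\label{eq:c}
|I-1|\le c:=\max(3/4,\,R/2).
\end{equation}
For $y\le0.76$ this gives $|F|\le7/4$.

By Lemma \ref{le:path}(b) and convexity, it suffices to check that $|\zeta\ee^\omega|+c\tilde X_+\le2c$ for $\omega\in K$. Since $\cos(\delta+Y)\le(\eps-Y)_+$, the left-hand side is at most
\[
r\exp\bigl[\min(\lambda Y,\tfrac12)+c(\eps-Y)_+\bigr].
\]
The exponent is convex for $0\le Y\le y$ and non-increasing afterwards, so it is largest at $Y=0$ or $Y=y$. We have $c\min(y,\eps)\le1/2$, as one sees by treating $y\le2/3$, $2/3\le y\le0.76$ and $y\ge0.76$ separately. The maximum is therefore at $Y=y$, and we need $R\,\ee^{c(\eps-y)_+}\le2c$.

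This is clear if $\eps\le y$. Otherwise $y<2/3$ and $c=3/4$. On $[1/2,2/3]$ the logarithmic derivative of $r\,\ee^{3(\eps-y)/4}$ in $y$ is $(y-\frac38)/r^2-\frac34<0$. Its value at $y=1/2$ is less than $0.876<3/(2\sqrt\ee)$. This proves \eqref{eq:c}.

\medskip\noindent{\bf Step 6: the rest of the first quadrant.}
This consists of $\Gamma_3$ with $y\ge0.76$ and $\Gamma_4$ with $a\ge0$. Take $Y_0=y\,\ee^{2\eps\lambda}$, as allowed by \eqref{eq:Y}. We claim that
\[
Y_0\le(\pi+\eps)/2,
\]
so that in particular $Y_0\le\pi-\delta$. On the two pieces $y=1/(2\tan\eps)$ and $y=\sqrt2\cos\eps$ respectively, and on each of them $\log Y_0$ is convex in $\eps$. At the endpoints $\eps=0,\ 0.3613\ldots,\ 0.5819\ldots$ the values of $Y_0$ are less than $1.415$, $1.739$ and $1.635$. This proves the claim.

Since $0\le\im\Omega\le\pi$, we have $\im F>0$. So $|F|=\re(\ee^{-i\psi}F)$ for some $\psi\in(0,\pi)$. The point $\Omega'(t)\ee^{\Omega(t)}$ lies in the closed convex hull of $0$ and the points $\zeta\ee^H$ with $H\in K+K$. For such $H$, with $h=\im H$, we have $\re H\le\lambda h$ and $0\le h\le3\pi/2-\delta$. Therefore
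\begin{equation}\label{eq:H}
\re\bigl(\ee^{-i\psi}\zeta\ee^H\bigr)\le r\,\ee^{\lambda h}\bigl(\cos(\delta+h-\psi)\bigr)_+ .
\end{equation}
By \eqref{eq:trig} and \eqref{eq:parts},
\begin{equation}\label{eq:G}
|F|\le\re(\ee^{-i\psi}b)+\frac y2\,\ee^{\lambda(\psi-\psi_0)},\qquad\psi_0=\frac\pi2-2\eps .
\end{equation}

\emph{The piece in $\Gamma_3$.} Put $u=\psi-2\eps$. Then \eqref{eq:G} reads $|F|\le\cos u+k\,\ee^{\lambda u}$, with $k=\ee^{\lambda(4\arctan\lambda-\pi/2)}/(4\lambda)$. The function $\log k$ is convex in $\lambda$, and its values at the endpoints give $k\le0.631$. This settles the case $u\le0$. We also have $|F|\le\cos u+|I-1|$.
\begin{itemize}
\item Suppose $y\le\sqrt3/2$. Then $|I-1|\le\sqrt\ee/2$ by \eqref{eq:c}, which settles $u\ge0.39$. On $[0,0.39]$ we use $\lambda\le0.658$. The function $\cos u+0.631\,\ee^{0.658u}$ increases there and stays below $1.741$.
\item Suppose $y\ge\sqrt3/2$. Then $|I-1|<1.388$ by Lemma \ref{le:path}(a), which settles $u\ge1.21$. On $[0,1.21]$ we use $\lambda\le0.578$, $\cos u\le1-0.44u^2$, and $\ee^x\le1+x+0.65x^2$ for $0\le x\le0.7$. These give $|F|\le1.631+0.365u-0.302u^2<1.742$.
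\end{itemize}

\emph{The piece in $\Gamma_4$.} Here $b=1-\bar\zeta/2$, $0\le a\le1/2$ and $\lambda\le1/\sqrt7$. If $\psi\le\psi_0$, then $\eps\le\delta-\psi\le\pi/2$, and the right-hand side of \eqref{eq:H} is largest at $h=0$. Hence
\[
|F|\le|b+\zeta/2|=|1+iy|\le\sqrt3 .
\]
If $v=\psi-\psi_0\ge0$, we use $\ee^{-i\psi_0}=i\bar\zeta^2/2$ to write \eqref{eq:G} as
\begin{gather*}
|F|\le P\cos v-Q\sin v+\frac y2\,\ee^{\lambda v},\\
P=y\bigl(\tfrac12+a-a^2\bigr)\ge0.66,\qquad Q=1-\tfrac32a-a^2+a^3\ge\tfrac18 .
\end{gather*}
For $\pi/2\le v\le\pi/2+2\eps$ the first two terms are non-positive and the third is less than $1.69$. For $v\le\pi/2$ we use $\cos v\le1-0.4v^2$, $\sin v\ge2v/\pi$, and $\ee^x\le1+x+0.62x^2$ for $0\le x\le0.594$. They give
\[
|F|\le P+\frac y2+0.171v-0.204v^2\le P+\frac y2+0.036 .
\]
Finally $y\le\sqrt2\,(1-a^2/4)$, so $P+y/2\le\sqrt2\,(1+a-\frac54a^2)\le\frac65\sqrt2$. Thus $|F|<1.74$.

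\medskip\noindent{\bf Step 7: $\Gamma_4$ with $a\le0$.}
Let $\theta=\pi-\delta\in[0,\pi/2]$ and $\xi=-\bar\zeta=\sqrt2\,\ee^{i\theta}$. Put $\alpha=(y-\theta)_+\le\theta$. Consider the closed convex set
\[
L=\{w:\ -\alpha\le\arg w\le\pi/2,\ \ \theta-\pi/2\le\im w\le y\}\cup\{0\}.
\]
For $w\in L$, the point $\xi\ee^{-w}$ has modulus at most $\sqrt2$ and argument $\theta-\im w\in[-\alpha,\pi/2]$. Its imaginary part is at least $-\sqrt2\,\alpha$. This is at least $\theta-\pi/2$, because $2\sin\theta-(\sqrt2-1)\theta<1.4$.

Its imaginary part is also at most $y=\sqrt2\sin\theta$. This is clear if $\im w\ge0$. If $\im w=-s<0$, then $\re w\ge s\cot\theta$, and $\ee^{-s\cot\theta}\sin(\theta+s)\le\sin\theta$ by the concavity of $\log\sin$.

Thus $\xi\ee^{-L}\subset L$, and $K=\{-\bar w:w\in L\}$ is a trap for $\zeta$ contained in the half-plane $\re\omega\le0$. Hence $|I|\le1$ and $|F|\le1+1/\sqrt2<7/4$. \qed

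\subsection{Proof of Theorem \ref{th:upper}}
An allowed configuration occupies at most one of the two sites, so $\Xi_z(1_S)=2\ee^z-1$ and $\rho=z/(2-\ee^{-z})$. Suppose that $\Rv>\kappa$. Since
\[
\frac d{d\rho}\log\frac z\rho=\frac1\rho\Bigl(\frac{d(\beta p)}{d\rho}-1\Bigr),
\]
the inverse function $z(\rho)$ is analytic for $|\rho|<\Rv$. So is $T(\rho)=2\rho-z(\rho)$, and it satisfies
\begin{equation}\label{eq:T}
T\,\ee^{-T}=\rho\,\ee^{-2\rho},\qquad T(0)=0 .
\end{equation}
Let $\rho_*=\kappa\,\ee^{i\theta_*}$. The definitions of $\theta_*$ and $\kappa$ say that $2\im\rho_*=\theta_*$ and $\rho_*\ee^{-2\rho_*}=1/\ee$.

For $\rho=t\rho_*$ with $0<t<1$, the right-hand side of \eqref{eq:T} has argument $(1-t)\theta_*\in(0,\pi)$. It therefore avoids the cut $[1/\ee,\infty)$ of the principal branch of the inverse of $T\mapsto T\ee^{-T}$, and $T$ is given by that branch along this segment. Letting $t\to1$ we obtain $T(\rho_*)=1$. Differentiating \eqref{eq:T} at $\rho_*$ now yields $0=(1-2\rho_*)\ee^{-2\rho_*}$, which is false because $\rho_*$ is not real. \qed

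\begin{thebibliography}{99}
\bibitem{Al} R.~G. Alves, \emph{On Kirkwood--Salsburg solutions at criticality}, arXiv:1611.06912.
\bibitem{BBP} F. Bencs, P. Buys and H. Peters, \emph{The limit of the zero locus of the independence polynomial for bounded degree graphs}, arXiv:2111.06451.
\bibitem{BCSV} F. Bencs, P. Csikv\'ari, P. Srivastava and J. Vondr\'ak, \emph{On complex roots of the independence polynomial}, arXiv:2204.04868.
\bibitem{FN} R. Fern\'andez and T.~X. Nguyen, \emph{Convergence of cluster and virial expansions for repulsive classical gases}, arXiv:1909.13257.
\bibitem{GJ} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller, \emph{Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps}, arXiv:2606.28009.
\bibitem{Gr} J. Groeneveld, \emph{Estimation methods for Mayer's graphical expansions}, Ph.D. thesis, 1967.
\bibitem{JKT} S. Jansen, T. Kuna and D. Tsagkarogiannis, \emph{Virial inversion and density functionals}, arXiv:1906.02322.
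\bibitem{LP} J.~L. Lebowitz and O. Penrose, \emph{Convergence of virial expansions}, J. Math. Phys. 5 (1964), 841--847.
\bibitem{Me} E. Meeron, \emph{Bounds, successive approximations, and thermodynamic limits for distribution functions, and the question of phase transitions for classical systems with non-negative interactions}, Phys. Rev. Lett. 25 (1970), 152.
\bibitem{MP} M. Michelen and W. Perkins, \emph{Analyticity for classical gasses via recursion}, arXiv:2008.00972.
\bibitem{Pe} O. Penrose, \emph{Convergence of fugacity expansions for classical systems}, in Statistical Mechanics: Foundations and Applications, Benjamin, 1967.
\bibitem{RT} S. Ramawadh and S.~J. Tate, \emph{Virial expansion bounds through tree partition schemes}, arXiv:1501.00509.
\bibitem{Ru} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results}, Benjamin, 1969.
\bibitem{Sc} G. Scola, \emph{New convergence bound for the cluster expansion in canonical ensemble}, arXiv:2603.25592.
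\bibitem{So} A.~D. Sokal, \emph{Bounds on the complex zeros of (di)chromatic polynomials and Potts-model partition functions}, Combin. Probab. Comput. 10 (2001), 41--77.
\bibitem{WR} B. Widom and J.~S. Rowlinson, \emph{New model for the study of liquid--vapor phase transitions}, J. Chem. Phys. 52 (1970), 1670--1684.
\end{thebibliography}
\end{document}
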